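# Sharp stability in Bergman and Hardy spaces for every exponent, with dimension-free constants for the embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melentijević proved sharp stability of convex functionals on the weighted Bergman spaces $A^2_\alpha$. We prove it on $A^p_\alpha$ of the unit ball of $\mathbb C^n$ for every $0<p<\infty$. The exponent and the dependence on the convex function are optimal, and the dependence on $n$ is polynomial. The main step is a stability theorem for the contractive Hardy–Bergman embeddings whose constant does not depend on the dimension.

## 1. Introduction

### Setting

Let $\mathbb B\subset\mathbb C^n$ be the unit ball, $V$ its normalized volume, and $d\mu=(1-|z|^2)^{-n-1}dV$. Put $v(z)=(1-|z|^2)^\alpha$. For $\alpha>n$,
$$d\nu_\alpha=b_\alpha v\,d\mu,\qquad b_\alpha=\frac{(\alpha-1)\cdots(\alpha-n)}{n!},$$
is a probability measure. Let $\nu_n=\sigma$ be normalized measure on the sphere. Write $\|f\|_{p,\alpha}^p=\int|f|^pd\nu_\alpha$, and let $A^p_\alpha$ be the corresponding Bergman space, with $A^p_n=H^p$ the Hardy space. The parameter called $\alpha$ in [M] is our $\alpha-n-1$.

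For $\|f\|_{p,\alpha}=1$ set
$$u=|f|^pv,\qquad T=\max u\le1,\qquad \delta=1-T.$$
The normalized kernels are $k_a(z)=(1-|a|^2)^{\alpha/p}(1-\langle z,a\rangle)^{-2\alpha/p}$, and
$$\operatorname{dist}(f)=\inf_{a\in\mathbb B,\ |\lambda|=1}\|f-\lambda k_a\|_{p,\alpha}.$$
For $\alpha>n$, call $G:[0,1]\to\mathbb R$ *admissible* if it is continuous and convex, $G(0)=0$, and $\int G(v)d\mu>-\infty$. Its deficit is
$$\mathcal D_G(f)=b_\alpha\int G(v)\,d\mu-b_\alpha\int G(u)\,d\mu .$$

### Previously known results

Kulikov [Ku] proved $\mathcal D_G\ge0$ in the disc, adapting the method of Nicola and Tilli [NT]. The equivalent concentration inequality is due to Ramos and Tilli [RT]. For $n\ge2$, conditional results of Li–Su and Singh became unconditional through Kalaj's isoperimetric theorem for complex hyperbolic space; see [Ka].

Sharp stability, meaning a deficit at least a constant times $\delta$, is known for $p=2$:

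* in Fock space [GGRT, FNT] and for polynomials [NRT, GO];
* for concentration in the disc [GKMR];
* for convex functionals on $A^2_\alpha$, by Melentijević [M], whose hypothesis for $n\ge2$ is removed by [Ka].

For $p\ne2$, [M] obtains only the order $\delta^2$ in the disc, and the argument of [NRT] gives the order $\delta^{n+2}$ for smooth uniformly convex $G$. To my knowledge, none of the sharp Bergman estimates controls the dependence on $n$. Dimension-free stability is known for the Gaussian logarithmic Sobolev inequality [DEFFL], by a different method.

### New results

Throughout, $n\ge1$, $0<p<\infty$, and $\|f\|_{p,\alpha}=1$ unless stated otherwise. **Undecorated constants $c,C>0$ are effective and depend only on $\gamma=\min(1,p/2)$.** They are therefore absolute for $p\ge2$.

**Theorem 1 (dimension-free stability).** Let $\alpha\ge n$, $\beta>\lceil\alpha\rceil$ and $q=p\beta/\alpha$. Then
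$$\|f\|_{q,\beta}^p\le\exp\Big(-c\Big(1-\frac{\lceil\alpha\rceil}{\beta}\Big)\delta\Big).$$

For integer $\alpha>n$ this reads $\int u^Kd\mu\le e^{-c(K-1)\delta}\int v^Kd\mu$ for all $K>1$. Differentiating at $K=1$ gives dimension-free stability of the Wehrl entropy for $SU(n,1)$:
$$-b_\alpha\int u\log u\,d\mu\ \ge\ -b_\alpha\int v\log v\,d\mu+c\,\delta .$$

**Theorem 2 (all convex functionals).** Let $\alpha>n$ and $\vartheta=\min(1,\alpha-n)$.

(a) Let $\mu(\Omega)<\infty$, let $\Omega^*$ be the centred ball with the same $\mu$-measure, and put $m=\nu_\alpha(\Omega^*)$. Then
$$\int_\Omega|f|^pd\nu_\alpha\le m-c\,n^{-4}\min\{m,\vartheta(1-m)\}\,\delta .$$

(b) For every admissible $G$,
$$\mathcal D_G(f)\ge c\,n^{-4}\,\delta\int_{(0,1)}\omega\,dG',\qquad 
\omega(t)=\min\Big\{b_\alpha\!\int(v-t)_+d\mu,\ \vartheta\,\nu_\alpha(v\le t/2)\Big\}.$$

For fixed $n,\alpha$ we have $\omega(t)\asymp t^{1-n/\alpha}(1-t)^{n+1}$. So the constant in (b) is positive for every nonlinear $G$.

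**Theorem 3 (Hardy space, every level).** Let $\alpha=n$. There is a positive nondecreasing function $t\mapsto c_t$ on $(0,1)$, depending only on $n,p$, such that
$$\mu(u>t)\le(1-c_t\delta)\,\mu(v>t).$$

Integrating against $dG(t)$ gives a deficit of order $\delta$ for every continuous, nondecreasing $G\not\equiv0$ with $G(0)=0$ and $\int G(v)d\mu<\infty$. In [M, §6], the case of $G$ that is not strictly increasing was left open even for $n=1$, $p=2$.

**Proposition 4 (distance and optimality).**

1. $\delta\ge c_p\operatorname{dist}(f)^{\max(2,p)}$, where $c_p>0$ depends only on $p$. The exponent cannot be lowered.
2. For Lipschitz admissible $G$ one has $\mathcal D_G\le C_G\delta$. Thus the power of $\delta$ in Theorem 2 is optimal.
3. For fixed $n,\alpha,p$, the best constant in $\mathcal D_G\ge c_G\delta$ is comparable to $\int\omega\,dG'$, uniformly in $G$.
4. If $\alpha$ is an integer or $\beta\ge\alpha+2$, the coefficient of $\delta$ in Theorem 1 is optimal up to a factor depending only on $\gamma$.

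I do not claim that $n^{-4}$ is optimal. The function $c_t$ comes from compactness and is not explicit.

### Tools and credit

Theorem 1 for integer $\alpha$ uses no isoperimetric inequality. The remaining cases of the theorems use the following result, which is classical for $n=1$ and is Theorem 1.2 of the preprint [Ka] for $n\ge2$.

> **(Iso)** In complex hyperbolic space, a set of finite positive volume has perimeter at least that of a geodesic ball of the same volume. Equality holds only for geodesic balls, up to null sets.

Fixing a centre of mass and summing second variations is an idea of Hersch, used for sharp inequalities by Frank and Lieb [FL] and for perimeter in [Ka]. Penalizing a functional to obtain stability follows the approach of [BBJ]. The passage from concentration to convex functionals follows [FNT].

We use these standard facts [Z, Chapters 1, 2, 4].

* **(F1)** Let $\varphi_a$ be the involution of $\mathbb B$ exchanging $0$ and $a$. The map $f\mapsto k_a\cdot f\circ\varphi_a$ is an isometry of every $A^q_\beta$ with $q/\beta=p/\alpha$, and replaces $u$ by $u\circ\varphi_a$. Also $u\to0$ at the boundary.
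* **(F2)** Monomials are orthogonal, and $\int|z^j|^2d\nu_\beta=j!/(\beta)_{|j|}$. Adding dummy variables, up to total dimension at most $\beta$, does not change $\|f\|_{q,\beta}$.
* **(F3)** For $q>p$, the inclusion $H^p\subset A^q_{nq/p}$ is bounded. The class $\mathcal O$ of functions holomorphic near $\overline{\mathbb B}$ is dense in $H^p$.

## 2. Three dimension-free lemmas

In this section $q\ge2\gamma$.

**Lemma 5.** Let $f$ be holomorphic near the closed unit disc. Put
$$E(x)=\frac1{2\pi}\int_0^{2\pi}|f(\sqrt x e^{i\theta})|^qd\theta-|f(0)|^q,\qquad E=E(1).$$

(a) $E(x)/x^\gamma$ is nondecreasing.

(b) If $f(0)=1$, $f'(0)=0$ and $E\le\gamma$, then $f$ has no zeros in $|w|\le\frac12$, and $|q\log f(w)|\le C\sqrt E\,|w|^2$ for $|w|\le\frac14$.

(c) If $f(0)=1$ and $f'(0)=0$, then $\big|\frac1{2\pi}\int e^{i\theta}|f(e^{i\theta})|^qd\theta\big|\le CE$.

*Proof.* Assume first that $f$ has no zeros on the unit circle. Write $f=\Pi g$, where $\Pi$ is a finite Blaschke product with zeros $a_j$ and $g$ is zero-free. Let $F=g^{q/2}=\sum F_kw^k$. Then
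$$E=\sum_{k\ge1}|F_k|^2+|F_0|^2(1-|\Pi(0)|^q),$$
$$E'(1)=\sum_{k\ge1} k|F_k|^2+\frac q2\sum_j\frac1{2\pi}\int\frac{1-|a_j|^2}{|1-\bar a_je^{i\theta}|^2}|F(e^{i\theta})|^2d\theta .$$
By subharmonicity, the $j$-th mean is at least $(1-|a_j|^2)|F_0|^2$. Also $1-|\Pi(0)|^q\le\max(1,q/2)\sum(1-|a_j|^2)$. Hence $E'(1)\ge\gamma E$. For general $f\not\equiv0$, dilation gives $xE'(x)\ge\gamma E(x)$ for all but finitely many $x$. This proves (a).

For (b) and (c), dilation again allows us to exclude zeros on the circle. Since $f(0)=1$,
$$1\le|F_0|^2=|\Pi(0)|^{-q}\le1+E,\qquad\sum_{k\ge1}|F_k|^2\le E,\qquad q\sum_j\log\frac1{|a_j|}\le E.$$
If $E\le\gamma$, then $|a_j|\ge e^{-1/2}>\frac12$. On $|w|\le\frac12$ we have $|f|^{q/2}\le|F|\le1+2\sqrt E$, so $\operatorname{Re}(q\log f)\le4\sqrt E$. The Borel–Carathéodory inequality and the Schwarz lemma give (b).

The mean in (c) equals $\sum F_k\overline{F_{k+1}}$, whose modulus is at most $|F_0F_1|+E$. If $E>\gamma$, then $|F_0F_1|\le\sqrt{E(1+E)}\le CE$. If $E\le\gamma$, then $|F_0|^2\le2$, and $f'(0)=0$ gives
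$$\Big|\frac{F_1}{F_0}\Big|=\frac q2\Big|\frac{\Pi'(0)}{\Pi(0)}\Big|\le\frac q2\sum_j\big(|a_j|^{-1}-|a_j|\big)\le\frac32E.\qquad\square$$

**Lemma 6.** Let $\beta>n$ and $0\ne f\in\mathcal O$. Let $\pi$ be the probability measure proportional to $|f|^q\nu_\beta$, and put
$$\varepsilon=1-\frac{|f(0)|^q}{\|f\|_{q,\beta}^q},\qquad R=1-\frac{\|f\|^q_{q,\beta+1}}{\|f\|^q_{q,\beta}} .$$

(a) $\beta\int|z|^2d\pi=n+(\beta-n)R$, and $0\le\varepsilon\le C\beta R$.

(b) Suppose that $f(0)=1$, that $q\log f=\beta\sum s_jz_j^2+O(|z|^3)$, and that $\varepsilon\le c$. Then
$$\Big|\int z\,d\pi\Big|^2\le C\varepsilon R,\qquad\sum_j|s_j|^2\le C\varepsilon .$$

*Proof.* (a) The identity follows from $d\nu_{\beta+1}=\frac{\beta}{\beta-n}(1-|z|^2)d\nu_\beta$.

Let $E(z)$ be the number $E$ of Lemma 5 for the slice $w\mapsto f(wz)$. Its mean over the sphere $|z|^2=x$ is $x^\gamma$ times a nondecreasing function. Under $\nu_\beta$, the variable $x$ has density proportional to $x^{n-1}(1-x)^{\beta-n-1}$. After weighting by $x^\gamma$, the mean of $1-x$ is $(\beta-n)/(\beta+\gamma)$. Chebyshev's integral inequality therefore gives
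$$\int E\,d\nu_{\beta+1}\le\frac\beta{\beta+\gamma}\int E\,d\nu_\beta .$$
This is the inequality $R\ge\gamma\varepsilon/(\beta+\gamma)$.

(b) We may assume $\varepsilon\le\frac12$, so $1\le\|f\|^q_{q,\beta}\le2$ and $\int E\,d\nu_\beta\le2\varepsilon$. In any unitary coordinates put
$$R_j=\int\Big(|z_j|^2-\frac{1-|z|^2}{\beta-n}\Big)d\pi=\int|z_j|^2d\pi-\frac{1-R}\beta .$$
With the other variables fixed, the bracket increases with $|z_j|$ and has conditional $\nu_\beta$-mean zero. The circular means of $|f|^q$ in $z_j$ also increase. So $R_j\ge0$ by Chebyshev's inequality. By (a), $\sum R_j=R$. Thus $R_1\le R$, and
$$\int|z_1|^2E\,d\nu_\beta=\|f\|^q_{q,\beta}\Big(\int|z_1|^2d\pi-\frac{1-\varepsilon}\beta\Big)\le2\Big(R+\frac\varepsilon\beta\Big)\le CR.$$
Choose the first axis along $\int z\,d\pi$. Lemma 5(c) and Cauchy–Schwarz give
$$\Big|\int z\,d\pi\Big|\le C\int|z_1|E\,d\nu_\beta\le C\sqrt{\varepsilon R}.$$

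In the original coordinates let $P=\beta\sum s_jz_j^2$. Lemma 5(b) gives $\min(|P|^2,1)\le CE$ pointwise. By (F2),
$$\Sigma:=\int|P|^2d\nu_\beta=\frac{2\beta}{\beta+1}\sum|s_j|^2,$$
$$\int|P|^4d\nu_\beta=\frac{\beta^4}{(\beta)_4}\Big(24\sum|s_j|^4+16\sum_{i<j}|s_is_j|^2\Big)\le6\Sigma^2.$$
By the Paley–Zygmund inequality, $\nu_\beta(|P|^2\ge\Sigma/2)\ge1/24$. Hence $\min(\Sigma/2,1)\le C\varepsilon$. For small $\varepsilon$ this gives $\Sigma\le C\varepsilon$. $\square$

**Lemma 7.** Let $\alpha=n$, $f\in\mathcal O$, $\|f\|_{p,n}=1$ and $u(0)=T$. If $\delta\le c$, then $\log(u/T)\le-c|z|^2$ on $\mathbb B$.

*Proof.* Since $0$ is a maximum of $u$, we have $\nabla f(0)=0$. By subharmonicity, $\int|f(z_1,0)|^pd\sigma\le1$. For $x_1=1/(2n)$,
$$\sigma(|z_1|^2\ge x_1)=(1-x_1)^{n-1}\ge\tfrac12.$$
Hence $w\mapsto f(w,0)/f(0)$, with exponent $p$, satisfies $E(x_1)\le2\delta/T$. The same holds on every complex line through $0$. Lemma 5(b), rescaled, gives
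$$|p\log(f(z)/f(0))|\le C\sqrt\delta\,n|z|^2\le\tfrac n2|z|^2\qquad\text{for }|z|^2\le\tfrac1{32n}.\tag{1}$$
Since $\log v\le-n|z|^2$, this proves the claim in that ball.

For every $a$ we have $\sqrt{u(a)}\le\int|fk_a|^{p/2}d\sigma$. This is subharmonicity for $a=0$, and follows in general by the change of variables $\varphi_a$. Since $(n/2)_k\le\frac12(n)_k$ for $k\ge1$,
$$\int|k_a|^{p/2}d\sigma=\sqrt{v(a)}\sum_{k\ge0}\frac{(n/2)_k^2}{(n)_k\,k!}|a|^{2k}\le\frac{1+\sqrt{v(a)}}2 .$$
For $|a|^2\ge1/(32n)$, Cauchy–Schwarz now yields
$$\big(\sqrt T+\sqrt{u(a)}\big)^2\le\int(1+|k_a|^{p/2})^2d\sigma\le3+e^{-1/64}<4 .$$
If $\delta$ is small, this gives $u(a)/T\le e^{-c}$. $\square$

## 3. The Hardy embedding

For $0\ne f\in H^p$ and $1<K\le2$, put $q=Kp$, $\beta=Kn$, and
$$A=\log\|f\|_{p,n}^p,\qquad B=\log\|f\|^p_{q,\beta},\qquad M=\log\max\big(|f|^p(1-|z|^2)^n\big).$$

**Proposition 8.** $A-B\ge c(K-1)\min(A-M,1)$.

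*Proof.* Write $\ell=A-M\ge0$. Let $\kappa,\ell_0\le\frac12$ be small constants depending only on $\gamma$. Put $\chi(\ell)=\ell-\ell^2/(2\ell_0)$ for $\ell\le\ell_0$, and $\chi(\ell)=\ell_0/2$ otherwise. Then $0\le\chi'\le1$ on $[0,\infty)$, and
$$\chi(\ell)\ge\tfrac12\min(\ell,\ell_0),\qquad\chi(\ell+y)\ge\chi(\ell)+\chi'(\ell)y-\frac{y^2}{2\ell_0}.$$
By density it suffices to prove that
$$J=B-A+\kappa(K-1)\chi(\ell)\le0\quad\text{on }\mathcal O\setminus\{0\}.$$

By (F3), $\sup J<\infty$. Take a maximizing sequence $f_i$. We may modify each $f_i$ by scalars, unitary maps and (F1), all of which preserve $J$. We omit the index $i$ from the associated quantities.

It is enough to show that, after such modifications, $R\to0$ along a subsequence. Indeed, Lemma 6(a) then gives $\varepsilon\to0$, so $B=\log|f(0)|^p+o(1)\le M+o(1)$. Consequently
$$J\le-\ell+\kappa(K-1)\chi(\ell)+o(1)\le o(1).$$

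**Variations.** For $a\in\mathbb C^n$ put $f^a=f\exp(\frac2p\langle z,a\rangle)$. For a real quadratic form $Q$ on $\mathbb C^n$, write $\operatorname{tr}Q=\sum_j\partial_{a_j}\partial_{\bar a_j}Q$. The $O$-terms below are uniform in $i$ for small $|a|$. They may depend on $n$, which will not affect the constants.

Suppose that
$$J(f_i^a)\ge J(f_i)+2\operatorname{Re}\langle\xi_i,a\rangle+Q_i(a)-O(|a|^3),$$
with $\xi_i,Q_i$ bounded. Every limit point $(\xi,Q)$ then satisfies $2\operatorname{Re}\langle\xi,a\rangle+Q(a)\le O(|a|^3)$. Therefore
$$\xi_i\to0,\qquad\limsup\operatorname{tr}Q_i\le0.\tag{2}$$

Let $m_A,m_B$ be the barycentres of the probability measures proportional to $|f|^p\sigma$ and $|f|^q\nu_\beta$. Since $|z|\le1$, cumulant expansion gives
$$A(f^a)=A+2\operatorname{Re}\langle m_A,a\rangle+Q_A(a)+O(|a|^3),$$
and likewise for $B$. Using Lemma 6(a),
$$\begin{aligned}\operatorname{tr}Q_A&=1-|m_A|^2,\\ \operatorname{tr}Q_B&=K\Big(\int|z|^2d\pi-|m_B|^2\Big)=1+(K-1)R-K|m_B|^2.\end{aligned}\tag{3}$$

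**Step 1: $\kappa=0$.** Normalize $A=0$. Applying (F1) at the point $b$ changes $m_A$ to $\int\varphi_b\,|f|^pd\sigma$. This function of $b$ extends continuously to $\overline{\mathbb B}$ and is the identity on the sphere, because $\varphi_b(\zeta)\to b_0$ when $b\to b_0\in\partial\mathbb B$ and $\zeta\ne b_0$. By Brouwer's theorem we can arrange $m_A=0$.

Now (2) and (3) give $m_B\to0$ and then $R\to0$. This proves $B\le A$ for all $f$.

**Step 2: $\kappa>0$ and $\ell\ge2\ell_0$ along a subsequence.** Since $|\ell(f^a)-\ell(f)|\le4|a|$, the penalty is constant for $|a|\le\ell_0/4$. The argument of Step 1 gives $R\to0$.

**Step 3: $\kappa>0$ and $\ell\le2\ell_0$ along a subsequence.** Move the maximum of $|f|^pv$ to $0$ and normalize $f(0)=1$. Then $M=0$ and $\nabla f(0)=0$. By Step 1,
$$\varepsilon=1-e^{-KB}\le KA\le4\ell_0.$$
After a unitary change of variables (Takagi factorization),
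$$\log(|f|^pv)=-n|z|^2+n\operatorname{Re}\sum s_jz_j^2+O(|z|^3),\qquad s_j\ge0.$$
The remainder is uniform in $i$ by (1) and Cauchy's estimates. For small $\ell_0$, Lemma 6 gives
$$s_j\le\tfrac12,\qquad\sum s_j^2\le C\varepsilon\le CnR,\qquad|m_B|^2\le C\ell_0R.\tag{4}$$

By Lemma 7, the maximum defining $M(f^a)$ is attained where $|z|\le C|a|$. Maximizing the quadratic part gives $M(f^a)=Q_M(a)+O(|a|^3)$, where
$$Q_M(a)=\frac1n\sum_j\Big(\frac{(\operatorname{Re}a_j)^2}{1-s_j}+\frac{(\operatorname{Im}a_j)^2}{1+s_j}\Big),\qquad\operatorname{tr}Q_M=\frac1n\sum_j\frac1{1-s_j^2}\le1+CR.$$

Put $k=\kappa(K-1)\chi'(\ell)\in[0,\frac12]$. Then (2) applies with $\xi=m_B-(1-k)m_A$ and
$$Q=Q_B-(1-k)Q_A-kQ_M-\frac{\kappa(K-1)}{2\ell_0}\big(2\operatorname{Re}\langle m_A,a\rangle\big)^2.$$
The constant terms in the trace cancel, leaving
$$\operatorname{tr}Q\ge(K-1)R-K|m_B|^2+(1-k)|m_A|^2-CkR-\frac{\kappa(K-1)}{\ell_0}|m_A|^2 .$$
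Since $\xi\to0$, we have $(1-k)|m_A|^2\ge|m_B|^2-o(1)$ and $|m_A|^2\le4|m_B|^2+o(1)$. Together with (4), this gives
$$\operatorname{tr}Q\ge(K-1)(1-C\ell_0-C\kappa)R-o(1).$$
Here $C$ depends only on $\gamma$. Choose $\ell_0,\kappa$ with $C(\ell_0+\kappa)\le\frac12$. Then (2) forces $R\to0$. $\square$

The same constant works for every exponent at least $2\gamma$ in place of $p$.

## 4. Rearrangement and proof of Theorem 1

We recall the monotonicity argument of [NT, Ku] in the form needed below. Use the invariant metric in which $z$ is at distance $\operatorname{artanh}|z|$ from $0$. Multiply volume and perimeter by the same constant so that volume is $\mu$. A geodesic ball of volume $s$ then has perimeter
$$I(s)=2n\,s\sqrt{1+s^{-1/n}}.$$
Off the zeros of $f$, the invariant Laplacian of $\log u$ equals $-4n\alpha$.

Let $\rho(t)=\mu(u>t)$. It is continuous and strictly decreasing on $(0,T]$, since $u^{2/p}$ is real analytic and nonconstant. For almost every $t<T$, the coarea formula and the divergence theorem give
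$$-\rho'(t)\ge\int_{u=t}|\nabla u|^{-1},\qquad\int_{u=t}|\nabla u|=4n\alpha t\rho(t).$$
Put $\Psi(t)=\log t+\alpha\log(1+\rho(t)^{1/n})$. Cauchy–Schwarz and (Iso) yield
$$-t\Psi'(t)\ge\frac{\operatorname{Per}(\{u>t\})^2}{I(\rho(t))^2}-1\ge0.\tag{5}$$
Any singular part of $d\Psi$ is nonpositive, so $\Psi$ is nonincreasing.

Write the radial decreasing rearrangement of $u$ with respect to $\mu$ as
$$u^*=(1-h(|z|^2))\,v.$$
Since $\mu(|z|^2<x)=(x/(1-x))^n$, we have $1-h=e^{\Psi(u^*)}$. Thus
$$h\text{ is nonincreasing},\qquad h(0)=\delta.\tag{6}$$
For $\beta>\alpha$ and $q=p\beta/\alpha$, equimeasurability and Jensen's inequality give
$$1-\int h\,d\nu_\beta\le\Big(\int(1-h)^{\beta/\alpha}d\nu_\beta\Big)^{\alpha/\beta}=\|f\|^p_{q,\beta}.\tag{7}$$

Suppose $\alpha>n$. Let $\Phi(m)$ be the integral of $h\,d\nu_\alpha$ over the centred ball of $\nu_\alpha$-measure $m$. By (6), $\Phi$ is concave, and $\Phi(0)=\Phi(1)=0$. So $\Phi\ge0$, which says that $v$ majorizes $u$. In particular, we recover the known inequality $\|f\|_{q,\beta}\le1$.

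**Proof of Theorem 1.** Put $\Theta(\beta)=-\log\|f\|^p_{p\beta/\alpha,\beta}$, $\ell=-\log T$ and $N=\lceil\alpha\rceil\le2\alpha$. If $\alpha=N$, then $\Theta(N)=0$. Otherwise $\Theta(N)\ge0$ by the preceding paragraph.

By (F2), we may regard $f$ as an element of $H^{pN/\alpha}$ of the ball in $\mathbb C^N$. In Proposition 8 for that space,
$$(A,B,M)=-\frac N\alpha\big(\Theta(N),\Theta(\beta),\ell\big).$$
Hence, for $N<\beta\le2N$ and with $c\le1$,
$$\Theta(\beta)\ge\Theta(N)+c\Big(\frac\beta N-1\Big)\min(\ell-\Theta(N),1)\ge c\Big(\frac\beta N-1\Big)\min(\ell,1).$$
For $\beta>2N$, Proposition 8 in dimensions $2N,4N,\dots$ gives $\Theta(\beta)\ge\Theta(2N)$. Finally, $\min(\ell,1)\ge\delta$. $\square$

## 5. Proof of Theorem 2

(a) Take $\beta=\alpha+\max(2,\alpha/n)$, so that $1-\lceil\alpha\rceil/\beta\ge1/(4n)$. By Theorem 1 and (7),
$$\int h\,d\nu_\beta\ge2\eta\delta,\qquad\eta=c/n\le\tfrac12 .$$
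Choose $x_0$ with $\nu_\beta(|z|^2<x_0)=\eta$. By (6), $2\eta\delta\le\eta\delta+(1-\eta)h(x_0)$. So $h\ge\eta\delta$ on $[0,x_0]$.

If $\alpha\le2n$, then
$$\frac{b_\alpha}{b_\beta}=\frac{(\alpha-n)(\alpha-n+1)}{\alpha(\alpha+1)}\ge\frac{\vartheta}{6n^2}.$$
If $\alpha\ge2n$, then $b_\beta/b_\alpha\le(1+2/n)^n<8$. Since $\nu_\alpha\ge(b_\alpha/b_\beta)\nu_\beta$, in both cases
$$m_0:=\nu_\alpha(|z|^2<x_0)\ge\frac{\eta\vartheta}{8n^2}.$$
For $m\le m_0$ we have $\Phi(m)\ge\eta\delta m$. For $m\ge m_0$, concavity gives $\Phi(m)\ge\eta\delta m_0(1-m)$. Therefore
$$\Phi(m)\ge\tau\min\{m,\vartheta(1-m)\},\qquad\tau=c\,n^{-4}\delta\le1.\tag{8}$$
Part (a) follows because $\int_\Omega|f|^pd\nu_\alpha\le b_\alpha\int_{\Omega^*}u^*d\mu=m-\Phi(m)$.

(b) Put
$$\Lambda(t)=b_\alpha\int(v-t)_+d\mu,\qquad D(t)=\Lambda(t)-b_\alpha\int(u-t)_+d\mu.$$
With $\Omega=\{u>t\}$ we have $b_\alpha\int(u-t)_+d\mu=m-\Phi(m)-tb_\alpha\mu(\Omega^*)$. If the minimum in (8) is $m$, this is at most
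$$b_\alpha\int((1-\tau)v-t)_+d\mu\le(1-\tau)\Lambda(t).$$
Otherwise it is at most
$$b_\alpha\int((1+\tau\vartheta)v-t)_+d\mu-\tau\vartheta\le\Lambda(t)-\tau\vartheta\,\nu_\alpha(v\le t/2).$$
Thus $D(t)\ge\tau\omega(t)$.

Every admissible $G$ has the representation
$$G(s)=G'(\tfrac12+)\,s-\int_{(0,1/2]}\min(s,t)\,dG'(t)+\int_{(1/2,1)}(s-t)_+\,dG'(t).$$
Since $\int u\,d\mu=\int v\,d\mu$ and $\min(s,t)=s-(s-t)_+$, Tonelli's theorem gives
$$\mathcal D_G(f)=\int_{(0,1)}D\,dG'.\tag{9}$$
This proves (b). $\square$

## 6. Proof of Proposition 4

**1.** Since $\operatorname{dist}(f)\le C_p$, we may assume $\delta\le\frac12$. By (F1), assume $u(0)=T$. Put $g=f/f(0)$, so that $\|g\|_{p,\alpha}^p\le1+2\delta$. Since $1-|f(0)|\le C_p\delta$, it suffices to prove
$$\|g-1\|_{p,\alpha}^{\max(2,p)}\le C_p\delta.\tag{10}$$

For $p\ge2$, integrate the elementary inequality $|w|^p\ge1+p\operatorname{Re}(w-1)+c_p|w-1|^p$ at $w=g$.

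For $p<2$, put $\Gamma(w)=(1+|w-1|^2)^{p/2}$. Then
$$\Delta\Gamma\le2p(1+|w-1|^2)^{p/2-1}\le4p|w|^{p-2}.$$
So $\frac4p|w|^p-\Gamma(w)$ is subharmonic on $\mathbb C$, and $\int\Gamma(g)d\nu_\alpha\le1+8\delta/p$. The function $y\mapsto(1+y^{2/p})^{p/2}$ is convex, so Jensen's inequality gives
$$(1+\|g-1\|_{p,\alpha}^2)^{p/2}\le1+8\delta/p.$$
This proves (10).

For sharpness, normalize $1+sz_1^2$ and let $s\downarrow0$. Then $\delta=O(s^2)$. On the $z_1$-axis, the Taylor coefficients $y_j$ of any $\lambda k_a$ satisfy $y_0y_2=\mathrm{const}\cdot y_1^2$. Coefficient functionals are bounded, so $\operatorname{dist}(f)\gtrsim s$.

For $p>2$, normalize $1+sk_{a_j}$, with $s$ small and $a_j$ tending to a boundary point. The Brezis–Lieb lemma gives $\|1+sk_{a_j}\|_{p,\alpha}^p\to1+s^p$, so $\limsup\delta\le s^p$. Evaluation at $0$ shows that nearly closest kernels have centres in a compact set. A second application of the lemma then gives $\liminf\operatorname{dist}(f)\ge s/2$.

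**2.** By (6), $u^*\ge Tv$, so $D(t)\le\delta$. Apply (9).

**3.** Take the normalized multiple of $z_1$. It has $\delta>0$ and $u\le C'v$, where primed constants depend on $n,\alpha,p$. Then $D(t)\le\Lambda(t)$ and
$$D(t)\le b_\alpha\int\min(C'v,t)\,d\mu\le C''t^{1-n/\alpha}.$$
Thus $D\lesssim\omega$, and (9) gives the upper bound matching Theorem 2(b).

**4.** By (F2), for $q=p\beta/\alpha$,
$$\log\|1+sz_1^2\|^p_{q,\beta}=\frac{p^2s^2}{2\alpha(\beta+1)}+O(s^4).$$
For small $s$ the maximum of $u$ is at $0$. After normalization, $-\delta^{-1}\log\|f\|_{q,\beta}^p$ tends to $(\beta-\alpha)/(\beta+1)$. In the stated cases this is at most $2(1-\lceil\alpha\rceil/\beta)$. $\square$

## 7. Proof of Theorem 3

Let $\alpha=n$ and $\rho_0(t)=\mu(v>t)=(t^{-1/n}-1)^n$. By Theorem 1 and (7), $\int h\,d\nu_\beta\ge0$ for all $\beta>n$. Letting $\beta\downarrow n$ and using (6) gives $0\le h\le\delta$. We claim that, for each $x\in(0,1)$,
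$$c(x):=\inf_{f:\ \delta>0}\frac{h(x)}\delta>0.\tag{11}$$

The claim implies the theorem with $c_t=c(1-t^{1/n})$. Indeed, for $t<T$ the sphere $\{u^*=t\}$ lies in $|z|^2\le1-t^{1/n}$. Therefore $t(1+\rho(t)^{1/n})^n\le1-c_t\delta$, which implies $\rho(t)\le(1-c_t\delta)\rho_0(t)$.

Suppose (11) fails. Take normalized $f_j$ with $u_j(0)=T_j$ and $h_j(x)/\delta_j\to0$.

**Step 1: $\delta_j\to0$ along a subsequence.** Put $t_1=(1-x)^n$. Since $h_j\to0$ uniformly on $[x,1)$, we have $\Psi_j(t)\to0$ and $\rho_j(t)\to\rho_0(t)$ for $t<t_1$. Integrating (5) and passing to a subsequence, we obtain
$$\operatorname{Per}(\{u_j>t\})\to I(\rho_0(t))\quad\text{for a.e. }t\in(t_1/4,t_1/2).$$
We may also assume that $f_j\to f\in H^p$ locally uniformly. The function $u=|f|^pv$ satisfies $u(0)=\lim T_j\ge t_1$.

Fix such a $t$ that is a regular value of $u$ and of every $u_j$, and let $\Omega=\{u>t\}\ne\emptyset$. Choose $r<1$ with $u<t/2$ on $|z|\ge r$. For large $j$, the sphere $|z|=r$ separates $\{u_j>t\}$ into an inner part, converging in measure to $\Omega$, and an outer part. Lower semicontinuity of perimeter and (Iso) give
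$$I(\rho_0(t))\ge\operatorname{Per}(\Omega)+I(\rho_0(t)-\mu(\Omega)).$$
Since $I(s)/s$ is strictly decreasing, $I$ is strictly subadditive. Hence $\mu(\Omega)=\rho_0(t)$, and $\Omega$ attains equality in (Iso).

It follows that $\Omega=\{|k_a|^pv>t\}$ for some $a$. The harmonic function $\log|f/k_a|$ vanishes on $\partial\Omega$, so $u(a)=1$. Thus $T_j\to1$.

**Step 2: expansion.** Fix $x<x'<y<1$ with $\theta:=x'(2-x')/y^2<1$. By (10), $g_j=f_j/f_j(0)\to1$ in $H^p$. So $u_j/T_j\to v$ uniformly on $\mathbb B$.

For large $j$, we have a homogeneous expansion $g_j^{p/2}=1+\sum_{k\ge2}F_k$ on $|z|^2\le y$. With $a_k=\int|F_k|^2d\sigma$,
$$\sum_{k\ge2}a_ky^k\le T_j^{-1}-1=(1+o(1))\delta_j.\tag{12}$$
On $|z|^2\le x'$, the function $\phi=\log|g_j|^p$ is therefore $O(\delta_j^{1/2})$. On each sphere $|z|^2=s\le x'$ it has mean zero and mean square $2\sum a_ks^k+O(\delta_j^{3/2})$.

The function $\psi=\log\frac{1-h_j}{1-\delta_j}$ is $O(\delta_j)$ everywhere. By our assumption, it equals $(1+o(1))\delta_j$ uniformly on $[x,1)$.

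Choose a smooth, nonconstant, nondecreasing function $H$ that vanishes near $-\infty$, with $H'$ compactly supported in $(n\log(1-x'),\,n\log(1-x))$. Equimeasurability gives
$$\int H(\log v+\psi)\,d\mu=\int H(\log v+\phi)\,d\mu .$$
For large $j$, both integrands vanish on $|z|^2\ge x'$. Taylor expansion yields
$$\delta_j\int H'(\log v)\,d\mu=\sum_{k\ge2}a_k\int H''(\log v)|z|^{2k}d\mu+o(\delta_j).\tag{13}$$

With $s=|z|^2$, the radial part of $\mu$ is $ns^{n-1}(1-s)^{-n-1}ds$. Integration by parts gives
$$\int H''(\log v)\,s^k\,d\mu=\int H'(\log v)\,s^{k-1}\Big(1+\frac{k-1}n(1-s)\Big)d\mu .$$
For $s\le x'$ and $k\ge2$, Bernoulli's inequality gives
$$s^{k-1}\Big(1+\frac{k-1}n(1-s)\Big)\le(s(2-s))^{k-1}\le\theta y^k.$$
Now (12) and (13) imply $1\le\theta$, a contradiction. $\square$
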